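\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{main}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{rem}[lemma]{Remark}

\newcommand\KK{\mathbb K}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Log}{Log}

\title[A tropical count of real bitangents in every degree]{A tropical count of real bitangents to plane curves of every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the real bitangents of a real plane curve of any degree $d$ with generic smooth tropicalization. The count is a sum of explicit multiplicities, read off from the tropical curve and the signs of the coefficients. Without any genericity we locate the real bitangents with non-real tangency points; a tropically smooth quartic has $3$, $4$, $7$, $8$, $15$, $16$, $27$ or $28$ totally real bitangents. In large degree the gaps in Pl\"ucker and Zeuthen's list disappear: every even number from $2(d-2)(d-3)+O(1)$ to $\frac12d(d-2)(d^2-9)-O(d^3)$ occurs.
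\end{abstract}
\maketitle

\section{Introduction}
\noindent
A smooth plane curve of degree $d$ has $B_d=\frac12d(d-2)(d^2-9)$ complex bitangents, counted with multiplicity. For quartics, Pl\"ucker \cite{Plu} and Zeuthen \cite{Zeu} found that $4$, $8$, $16$ or $28$ of them are real, according to the topology of the real curve; see also \cite[Section 7]{GH}. Blomme, Brugall\'e and Garay ask which numbers occur for $d\ge5$ \cite[Problem 1.1]{BBG}. For even $d$ they prove the lower bound $d(d-2)/2$ and construct curves with $B_d-O(d^3)$ real bitangents.

The tropical study of bitangents began with the seven bitangent classes of a smooth tropical quartic \cite{BLMPR}. Len and Markwig \cite{LM} computed complex lifting multiplicities in all degrees and left the real classification open. Cueto and Markwig \cite{CM} carried it out for generic quartics. Using their results and a computer enumeration, Geiger and Panizzut \cite[Theorem 1]{GP} proved that a quartic with generic smooth tropicalization has $4$, $8$, $16$ or $28$ totally real bitangents. Markwig, Payne and Shaw \cite{MPS} expressed the lifting conditions through twisted edges and extended them to other fields. Geiger \cite{Gei} showed that the sign conditions survive without the assumption on edge lengths, and that at most one real bitangent then fails to be totally real. These real counts are all confined to quartics.

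Our main result extends the count of \cite{GP} to every degree and every regular unimodular triangulation. A smooth tropical curve $\Gamma$ determines a collection of segments and rays, its \emph{branches}, which form the tropical dual curve of Ilten and Len \cite{IL}. In Section~\ref{sec:prelim} we attach a number $\nu(v)$ to each vertex of $\Gamma$ and a number $\mu(X)$ to each crossing of two branches. Both lie in $\{0,1,2,4\}$ and depend only on the triangles involved and on the signs of the coefficients. We call $\Gamma$ \emph{generic} if two vertices on a horizontal, vertical or diagonal line are always joined by an edge. This holds on a dense open subset of each secondary cone.

\begin{main}\label{thm:count}
Let $C$ be a plane curve of degree $d\ge4$ over a real closed complete non-Archimedean field, with smooth and generic tropicalization. The number $b(C)$ of its real bitangents is even, and
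\[
b(C)=\sum_{\text{vertices }v}\nu(v)+\sum_{\text{crossings }X}\mu(X).
\]
\end{main}

For $d\ge5$, no formula in terms of $\Gamma$ and the signs can hold without genericity (Remark~\ref{rem:wall}). Total reality, however, needs no genericity. An \emph{inner tripod} is a vertex with three bounded edges in the directions $(-1,0)$, $(0,-1)$, $(1,1)$. Each of these edges has a \emph{twist parameter} $q$, the signed monomial \eqref{eq:q} in the coefficients, whose valuation is the length of the edge.

\begin{main}\label{thm:total}
Let $C$ be as above, with smooth but otherwise arbitrary tropicalization. Each inner tripod whose twist parameters $q_0,q_1,q_2$ have the same sign carries four real bitangents, and every other real bitangent of $C$ is totally real. Three of the four are always totally real. Number the parameters so that $q_1/q_0,\,q_2/q_0\le1$, and let $\delta_i$ be the residue of $(q_i/q_0)^{1/4}$. The fourth is totally real if $\delta_1+\delta_2<1$, and is not if $\delta_1+\delta_2>1$.

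In particular, a tropically smooth quartic has $3$, $4$, $7$, $8$, $15$, $16$, $27$ or $28$ totally real bitangents. All eight numbers occur.
\end{main}

If the shortest edge at a tripod is unique, then $\delta_1=\delta_2=0$. For general edge lengths, total reality also follows from Klein's formula and the count of real flexes by Brugall\'e and L\'opez de Medrano \cite{BL}. The criterion for equal lengths is new, and it corrects one statement in \cite{Gei} (Remark~\ref{rem:sym}).

Finally we describe what becomes of the list $4,8,16,28$ in higher degree.

\begin{main}\label{thm:values}
There is an absolute constant $c$ with the following property. Every even integer $N$ with
\[
2(d-2)(d-3)+c\ \le\ N\ \le\ B_d-c\,d^3
\]
is the number of real bitangents of a curve of degree $d$ with generic smooth tropicalization. The curve can be chosen so that all $N$ are totally real.
\end{main}

By the Tarski--Seidenberg principle these results apply to curves over $\RR$ near the tropical limit. The real bitangents we find are simple, so their number is stable under perturbation. Theorem~\ref{thm:values} therefore answers the question of \cite{BBG} for all but $O(d^3)$ of the roughly $d^4/4$ even candidates. For even $d$, its lower end is optimal up to a factor $4+o(1)$. We do not determine the exact minimum and maximum. The number $2(d-2)(d-3)$ is the minimum for honeycomb curves (Proposition~\ref{prop:honey}), but not always for other triangulations.

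Section~\ref{sec:prelim} defines the multiplicities. Section~\ref{sec:tri} classifies the real bitangents of trinomial curves. Section~\ref{sec:lift} establishes the lifting conditions and proves Theorems~\ref{thm:count} and~\ref{thm:total}. Theorem~\ref{thm:values} is proved in Section~\ref{sec:values}, and the appendix presents a quintic with ten real bitangents. No proof uses a computer.

\section{Tropical plane curves and their bitangents}\label{sec:prelim}
\noindent
Let $\KK_\RR$ be a real closed field, complete for a non-trivial non-Archimedean absolute value $|\cdot|$, and let $\KK=\KK_\RR(\sqrt{-1})$. The residue field of $\KK_\RR$ is real closed. We write $a\approx b$ if $|a-b|<|b|$; for real elements this forces equal signs. We fix $t>0$ with $|t|<1$.

Let $C$ be defined by $f=\sum a_mx^m$, with $m=(m_0,m_1,m_2)$, $\sum m_i=d$ and $a_m\in\KK_\RR$. Put $s_m=\sign a_m$. We also use the coordinates $x=x_1/x_0$, $y=x_2/x_0$, and then write $m=(m_1,m_2)$. Tropicalization is the map $(\log|x|,\log|y|)$. We always assume that $\Gamma=\Trop C$ is smooth, that is, dual to a unimodular triangulation of $d\Delta_2$. Then $C$ is smooth and transverse to the coordinate lines.

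A \emph{bitangent} is a divisor $p+p'$ such that some line cuts out at least $2p+2p'$ on $C$. Thus hyperflexes are included, and a tritangent line gives three bitangents. A bitangent is \emph{real} if it is invariant under conjugation, and \emph{totally real} if $p$ and $p'$ are real.

Put $u_0=(-1,-1)$, $u_1=(1,0)$, $u_2=(0,1)$. An edge parallel to $u_i$ is \emph{standard of type~$i$}. We orient it by $u_i$, from its \emph{tail} to its \emph{head}. The unbounded edges, or \emph{legs}, are standard and have no tail. A \emph{tripod} is a vertex that is the head of three edges; by balancing, any other vertex is the head of at most one. A \emph{conic vertex} is the tail of three edges. The \emph{size} of the edge dual to $[m,m']$ is $\|m'-m\|=\max_i|m_i'-m_i|$. The standard edges are those of size $1$.

Let $e$ be a bounded standard edge dual to $[m,m']$. Let $m^-$ and $m^+$ be the third vertices of the triangles dual to its tail and its head. Write $m^-+m^+-m-m'=\kappa(m'-m)$. The \emph{twist parameter} of $e$ is
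\begin{equation}\label{eq:q}
q_e=(-1)^{\kappa+1}\,a_{m^-}\,a_{m^+}\,a_m^{\kappa-1}\,a_{m'}^{-\kappa-1}.
\end{equation}
It is invariant under rescaling the coordinates. The edge is \emph{twisted} if $q_e<0$, in agreement with \cite[Section 3]{BIMS}.

\begin{lemma}
The generic curves form a dense open subset of the secondary cone of every regular unimodular triangulation.
\end{lemma}
\begin{proof}
The height of a vertex is a linear form in the valuations of the three coefficients on its triangle. Each valuation is multiplied, up to sign, by the difference of the $x$-exponents of the other two monomials. So the form involves all three lattice points, unless the vertex has a horizontal edge. In that case it involves exactly the two ends of the dual segment. Hence two vertices give the same form only if a horizontal edge joins them. The other two directions follow by $S_3$-symmetry.
\end{proof}

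A real line $\sum\ell_ix_i=0$ with all $\ell_i\neq0$ has a \emph{sign} $\eps\in\{\pm1\}^3/\pm1$. For $\{i,j,k\}=\{0,1,2\}$ put $\chi_i(\eps)=\eps_j\eps_k$.

\begin{definition}
The \emph{branches} of $\Gamma$ are
\begin{itemize}
\item the open non-standard edges;
\item the \emph{simple rays} $v+\RR_{>0}u_i$, where the vertex $v$ has no edge of type $i$;
\item the \emph{double rays} $v+\RR_{>0}u_i$, where $v$ is the tail of an edge of type $i$.
\end{itemize}
Table~\ref{tab} assigns to the points of a branch a list of signs, its \emph{sheets}. A \emph{crossing} $X$ is a pair of branches meeting at a point that is not a vertex of $\Gamma$. Its multiplicity $\mu(X)$ is the number of pairs of equal sheets at that point, one from each branch.

For an inner tripod $v$, put $\nu(v)=4$ if its edges are all twisted or all untwisted, and $\nu(v)=0$ otherwise. For any other vertex, $\nu(v)$ is the number of edges at $v$ whose size is odd, at least $3$, and not the largest of the three sizes.
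\end{definition}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{p{5.6cm}|p{8.2cm}}
Branch & Sheets\\\hline
non-standard edge dual to $[m,m']$ & the two $\eps$ with $\eps^{m'-m}=(-1)^{\|m'-m\|+1}s_ms_{m'}$\\\hline
simple ray of type $i$ from the triangle $m,m',m''$, where $m_i\equiv m_i'$ mod $2$ & the two $\eps$ with\newline $\chi_i(\eps)=s_ms_{m'}\sign\big((m_i''-m_i)(m_i''-m_i')\big)$\\\hline
double ray of type $i$ along $e$, before the head, where $m_j'=m_j+1$ & twice the $\eps$ with $\chi_i(\eps)=s_ms_{m'}$ and\newline $\eps^{m^--m}=(-1)^{m^-_j-m'_j}s_ms_{m^-}$\\\hline
double ray of type $i$ along $e$, after the head & none if $e$ is twisted; otherwise the two $\eps$ with $\chi_i(\eps)=s_ms_{m'}$, each twice
\end{tabular}
\medskip
\caption{The sheets of the branches.}\label{tab}
\end{table}

If $\Gamma$ is generic, all crossings are transverse, and a branch contains a vertex only when a double ray passes through the head of its own edge.

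\begin{example}\label{ex:conic}
At a conic vertex $v$, the three edges carry the same sheet $\eps(v)$, namely the sign for which $s_m\eps^m$ is constant on the dual triangle. Write $\chi_i(v)=\chi_i(\eps(v))$. A crossing of rays from two conic vertices $v,v'$ has multiplicity $0$ or $4$.
\begin{itemize}
\item If it lies after both heads, it has multiplicity $4$ exactly when both edges are untwisted.
\item If the ray of type $i$ from $v$ crosses an edge at $v'$, the multiplicity is $4$ exactly when the edge of type $i$ at $v$ is untwisted and $\chi_i(v)=\chi_i(v')$.
\end{itemize}
An edge from a conic vertex to a tripod has $\kappa=0$. It is twisted exactly when the product of its four signs is positive.
\end{example}

\begin{example}\label{ex:quartic}
A \emph{honeycomb} is a smooth tropical curve whose edges are all standard. A honeycomb quartic has one inner tripod. It has six conic vertices $v_{ij}$, dual to $\{(i-1,j),(i,j),(i,j-1)\}$, and six crossings. The rays of $v_{11},v_{31},v_{13}$ cross pairwise after their heads. Moreover, one edge at each of these three vertices is crossed by the ray of type $0,1,2$ from $v_{22},v_{12},v_{21}$, respectively.

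For $s_{ij}=(-1)^{ij}$ no edge is twisted, $\chi_1(v_{ij})=(-1)^i$ and $\chi_2(v_{ij})=(-1)^j$. So all seven multiplicities are $4$. Changing $s_{10}$, $s_{31}$ or $s_{03}$ kills exactly the three crossings that involve $v_{11}$, $v_{31}$ or $v_{13}$. Changing none, one, two or three of these signs gives the totals $28$, $16$, $8$, $4$. In each case the tripod contributes $4$.
\end{example}

\section{Real bitangents of trinomial curves}\label{sec:tri}
\noindent
The three terms of $f$ dual to a vertex $v$ define a curve $C_v$ in the torus over the residue field. Let $C_v^\circ$ be the set of its points whose tangent line has three non-zero coefficients.

\begin{prop}\label{prop:tri}
Suppose that $v$ is not a tripod.
\begin{enumerate}
\item[(a)] No non-real point of $C_v^\circ$ has a real tangent line.
\item[(b)] Every real flex in $C_v^\circ$ has contact order three.
\item[(c)] Exactly $\nu(v)$ pairs of distinct real points of $C_v^\circ$ share a tangent line. At each pair, the two local branches of the dual curve are smooth and transverse.
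\end{enumerate}
\end{prop}

\begin{proof}
By the Tarski--Seidenberg principle we may work over $\RR$. For a conic vertex, $C_v$ is a smooth conic and there is nothing to prove, so we exclude this case.

Let $w_0,w_1,w_2$ be the primitive outgoing directions at $v$. For a scalar $a$ and $w=(k,l)$ write $a^w=(a^k,a^l)$. A monomial change of coordinates applied to a line gives the parametrization
\[
p(V)=p_*\prod_j\det(w_j,V)^{-w_j},\qquad V\in\PP^1,
\]
of $C_v$. Here $p_*$ is real and $V$ is the tangent direction in logarithmic coordinates. We record the tangent line by $D=(\ell_0/\ell_1,\ell_0/\ell_2)$. The products $\ell_ix_i$ are proportional to $\det(u_i,V)$, so
\[
D(V)=p_*\prod_j\det(w_j,V)^{-w_j}\prod_i\det(u_i,V)^{-u_i}.
\]
This is a Horn--Kapranov parametrization \cite{Kap}. Put $E=\prod\det(w_j,V)$ and $U=\prod\det(u_i,V)$. Differentiating each of the two products gives
\begin{equation}\label{eq:dlog}
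d\log D=\varphi(V)\,V\det(V,dV),\qquad \varphi=\frac1E+\frac1U .
\end{equation}
A zero of $\varphi$ of order $r$ in $C_v^\circ$ is a flex of contact order $r+2$.

The triples $(u_i)$ and $(w_j)$ span distinct triangles of the Farey tessellation. After permuting coordinates and indices, the slopes therefore satisfy
\[
1\le\operatorname{slope}w_1<\operatorname{slope}w_0<\operatorname{slope}w_2\le\infty .
\]
The size of $w_j$ is then the absolute value of its second coordinate, and $w_0$ has the largest size. The six directions cut $\RR\PP^1$ into the open arcs
\begin{gather*}
I_1=(w_1,u_0),\quad I_2=(u_0,u_1),\quad I_3=(u_1,u_2),\\
I_4=(u_2,w_2),\quad I_5=(w_2,w_0),\quad I_6=(w_0,w_1).
\end{gather*}
The arc $I_1$ is empty if $w_1$ is standard, and $I_4$ is empty if $w_2$ is standard.

(a) We use the description of such coamoebas by Nilsson and Passare \cite{NP}. Let $z$ be a real affine coordinate on $\PP^1$ in which the six directions $w$ are finite points $z_w$. On the upper half-plane put
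\[
\Theta(z)=\frac1\pi\sum_w w\arg(z-z_w)\in\RR^2 .
\]
Then $D(z)$ is real exactly when $\Theta(z)\in\ZZ^2$. By \eqref{eq:dlog}, near any point $z_0$ we have $\log D(z)-\log D(z_0)=(z-z_0)^r(cV(z_0)+o(1))$ with $r\ge1$ and $c\ne0$. Since $V(z_0)$ is a non-real direction, $\zeta\mapsto\operatorname{Im}(\zeta V(z_0))$ is an isomorphism $\mathbb C\to\RR^2$. So $\Theta$ has non-zero local degree and is an open map.

The limit values of $\Theta$ at the boundary lie on the closed lattice polygon whose sides are the six vectors $w$, in cyclic order and up to a common sign. The three $u_i$ are consecutive and sum to zero. So this polygon bounds two unimodular triangles with a common vertex. The complement of their union is connected and unbounded, and the image of $\Theta$ is open and bounded. Hence the image lies in the interior of the union, which contains no lattice point.

(b) On $I_2\cup I_3$ the numbers $\xi=\det((1,1),V)$ and $\eta=\det((0,1),V)$ have the same sign. Therefore
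\[
|E|\ge|\xi|\,|\eta|\,(|\xi|+|\eta|)>|\xi\eta(\xi-\eta)|=|U|.
\]
Exchanging the two triples gives $|U|>|E|$ on $I_5\cup I_6$. So $\varphi$ has no zero on these four arcs. Now take an affine coordinate with $\infty$ in $[u_2,w_2]$. The finite zeros of $E$ lie on one side of $I_1$ and those of $U$ on the other. Thus $\log|E/U|$ has non-vanishing derivative on $I_1$. Hence $\varphi$ has at most one zero there, and it is simple. The same argument applies to $I_4$.

(c) Write $\Log$ for the coordinatewise logarithm of the absolute value. We first claim that $\Log D$ is injective on any arc where $\varphi$ has at most one zero or pole $V_0$. If $\varphi$ changes sign at $V_0$, then $\det(V_0,\Log D)$ extends continuously across $V_0$, and it is strictly monotone by \eqref{eq:dlog}. If $\varphi$ does not change sign, there is no pole, because poles are simple. Then $\det(V_1,\Log D)$ is strictly monotone for any $V_1$ outside the arc. This proves the claim. It applies to each $I_k$, to $I_3\cup\{u_2\}\cup I_5$ if $w_2$ is standard, and to $I_6\cup\{u_0\}\cup I_2$ if $w_1$ is standard.

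Passing the direction $w$ multiplies the signs of $D$ by $(-1)^w$. Hence the quadrants of $D(I_1),\dots,D(I_6)$ are, up to a common shift,
\[
0,\ u_0,\ u_2,\ 0,\ w_2,\ w_1\ \in(\ZZ/2)^2 .
\]

Let $V\in I_1$ and $V'\in I_4$. The contribution of the $u_i$ to $\Log D(V')-\Log D(V)$ is an integral along the arc from $V$ to $V'$ on which $U\neq0$. It is a non-zero vector whose direction lies in that open arc. Likewise, the contribution of the $w_j$ has its direction in the complementary open arc. They cannot cancel, so $D(I_1)$ and $D(I_4)$ are disjoint.

The arc $I_5$ shares its quadrant with one of $I_2,I_3$ exactly when $w_2$ has odd size. If the size is $1$, the claim shows that there is no common point. Suppose the size is at least $3$. Then the two arcs have disjoint closures. Since $w_1\not\equiv w_2$ mod $2$, no factor of $D$ cancels at any of their four ends, so $\Log D$ tends to infinity there. After a linear change of coordinates, their images are graphs $Y=g(X)$ and $X=h(Y)$ over all of $\RR$, with $|g'|,|h'|\le\theta<1$. Such graphs meet exactly once. The two local branches are smooth because $\varphi\neq0$, and transverse because their directions differ. The same holds for $I_6$ and $w_1$. No other two arcs share a quadrant, so the total is $\nu(v)$.
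\end{proof}

\section{Real lifting conditions of vertices and crossings}\label{sec:lift}
\noindent
We use the following standard consequences of Hensel's lemma; see \cite{BPR,FvdP}. The points of $C$ over an open edge form an open annulus, and any monomial of slope one along the edge is a coordinate on it. For a leg we add the point on the coordinate line and obtain a disc. The points over a vertex $v$ reduce onto $C_v$ with open discs as fibres. A function that reduces to a local parameter is a coordinate on such a fibre. Before reducing, we always rescale $x$ and $y$ by positive factors to move the relevant point of $\RR^2$ to the origin.

Put $\gamma_i=x_i\,\partial f/\partial x_i$, so that $\sum\gamma_i=0$ on $C$. The tangent line at $p$ has coefficients $\ell_i=\gamma_i/x_i$. As before, let $D(p)=(\ell_0/\ell_1,\ell_0/\ell_2)$. The vertex of the tropicalized tangent line is $\pi(p)=\Trop D(p)$.

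Consider a standard edge $e$. By symmetry we take it horizontal, with $m=(k,j)$, $m'=(k,j+1)$ and $m^\pm=(k\pm1,j^\pm)$. On the annulus $R_-<|x|<R_+$ over $e$ we can write
\[
y=y_0(1+g(x)),\qquad g=\sum_{l\ne0}g_lx^l,\qquad y_0\approx-a_m/a_{m'},
\]
with real coefficients. Since $|g|<1$, we have $|g_l|\le R_+^{-l}$ and $|g_{-l}|\le R_-^l$ for $l>0$. At either end of $e$, the series reduces to the expansion of the corresponding trinomial curve at its puncture. Hence $\alpha=g_1$ and $\beta=g_{-1}$ satisfy
\begin{equation}\label{eq:ab}
\alpha\approx\frac{a_{m^+}y_0^{j^+-j}}{a_m},\quad
\beta\approx\frac{a_{m^-}y_0^{j^--j}}{a_m},\quad
|\alpha|=R_+^{-1},\quad|\beta|=R_-,\quad\alpha\beta\approx q_e .
\end{equation}
For a leg there are no negative powers. The tangent line is
\begin{equation}\label{eq:tangent}
(\ell_0:\ell_1:\ell_2)=(1+g-xg':g':-1/y_0).
\end{equation}
We call $|x|^2\le|\beta/\alpha|$ the \emph{tail half} of the annulus, $|x|^2=|\beta/\alpha|$ its \emph{middle circle}, and the rest its \emph{head half}. For a leg, the head half is the whole disc.

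We now partition $C(\KK)$ into \emph{pieces}, each invariant under conjugation.
\begin{itemize}
\item The piece of a non-standard edge is its annulus.
\item The piece of a simple ray of type $i$ from $v$ is the fibre over the point $V=u_i$ of~$C_v$.
\item The piece of a double ray is the tail half of its edge.
\item The piece $\mathcal U_v$ of a vertex $v$ consists of the fibres over $C_v^\circ$ and the head halves of the edges with head $v$.
\end{itemize}
On a head half we have $g'\approx\alpha$. There the tangent line reduces to the tangent of $C_v$ at the puncture. In particular, $\pi=v$ on all of $\mathcal U_v$.

\begin{lemma}\label{lem:branch}
The piece of a branch contains no flex, and no two of its points have the same tangent line. It is mapped by $\pi$ into the branch, except for points with $\ell_i=0$, which go to the infinite end of a ray of type $i$.

Let $P$ be a point of the branch with coordinates in the value group, other than the head of a double ray. The points of the piece with $\pi=P$ form one or two circles $|\zeta|=1$. On each of them
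\[
D\approx(c_1\zeta^{k_1},c_2\zeta^{k_2}),
\]
where $(k_1,k_2)\neq0$ is parallel to the branch. Each circle either has no real point, or has real $\zeta,c_1,c_2$. The sheets at $P$ are the signs of the tangent lines at $\zeta=\pm1$ on the real circles.
\end{lemma}

\begin{proof}
For the first assertion it suffices to find a rational function of the tangent line that is an analytic coordinate on the piece.

\emph{Non-standard edge.} Put $n=m'-m$; all $n_i$ are non-zero. On the annulus, $x^n\approx-a_m/a_{m'}$ and $\gamma_i\approx n_ia_{m'}x^{m'}$. So $D\approx(xn_0/n_1,\,yn_0/n_2)$. Thus $\pi=\Trop$, and a suitable monomial in $D$ is a coordinate. Moreover $\ell^n\approx-(a_{m'}/a_m)\prod n_i^{n_i}$, and $\prod n_i^{n_i}$ has sign $(-1)^{\|n\|}$. This is the first row of Table~\ref{tab}.

\emph{Simple ray, say of type $1$.} The function $\gamma_1/\gamma_0$ identifies the piece with the open unit disc. The functions $x,y$ have constant real residues on it, and $D\approx(x\gamma_0/\gamma_1,-y)$. So $\ell_1/\ell_0$ is a coordinate, $\pi$ runs through the ray, and $\chi_1=-\sign y$. At the point $V=u_1$, the three terms $T_m$ of the trinomial satisfy $\sum T_m=\sum m_1T_m=0$. Hence the term with the middle $x$-exponent has the opposite sign to the other two. Since $m'-m\equiv(0,1)$ mod $2$, the ratio $T_{m'}/T_m$ has sign $s_ms_{m'}\sign y$. This gives the second row.

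\emph{Double ray, say of type $1$.} On the tail half, the bounds on the $g_l$ give
\begin{equation}\label{eq:tail}
g'-\alpha\approx-\beta/x^2,\qquad g-xg'\approx2\beta/x .
\end{equation}
So $g-xg'$ is a coordinate. Off the middle circle, $D\approx(-x^2/\beta,-y_0)$ and $\pi$ runs through the open edge. The points $\pm x$ give the same sign, which by \eqref{eq:ab} is the one in the third row.

On the middle circle $\pi$ is the head, except on the two discs $x^2\approx\beta/\alpha$. The function $g'/\alpha$ identifies each of them with the open unit disc, and $D\approx(1/g',-y_0)$. They cover the ray after the head. The two discs are real if $\alpha\beta>0$ and are exchanged by conjugation otherwise. This is the fourth row.
\end{proof}

\begin{lemma}\label{lem:vertex}
Let $v$ be a vertex that is not a tripod.
\begin{enumerate}
\item[(a)] If $v$ is the head of $e$, then a line meets the annulus or disc over $e$ in at most three points, counted with multiplicity.
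\item[(b)] Exactly $\nu(v)$ real bitangents are supported in $\mathcal U_v$. Each consists of two distinct real points that are not flexes.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Normalize so that $e$ is horizontal, $v=0$ and $y_0=1$. Then $C_v$ has the equation
\begin{equation}\label{eq:head}
x=c\,y^k(1-y),
\end{equation}
and $k\neq0$ because $v$ is not a tripod. Its second derivative at $y=1$ is non-zero, so $|g_2|=1$. A line with $\ell_2=0$ meets the annulus at most once. If $\ell_2\neq0$, consider $\ell_0+\ell_1x+\ell_2(1+g)$. Its terms of degree above $2$ are smaller than the term of degree $2$. Its terms of degree below $-1$ are smaller than the term of degree $-1$. By the Newton polygon, it has at most three zeros.

(b) Suppose that $v$ is the head of $e$. The tangent to \eqref{eq:head} at a point of $C_v^\circ$ meets $x=0$ at height
\begin{equation}\label{eq:intercept}
1-\frac{k(1-y)^2}{k-(k+1)y}\neq1 .
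\end{equation}
So it misses the puncture $(0,1)$. Together with (a), this shows that both points of a bitangent in $\mathcal U_v$ reduce to $C_v^\circ$.

Suppose the bitangent is real. If the two reductions were equal, they would be a real point of contact order at least four, contrary to Proposition~\ref{prop:tri}(b). They are therefore distinct, and they are real by Proposition~\ref{prop:tri}(a). At each of the $\nu(v)$ pairs in Proposition~\ref{prop:tri}(c), the equation $D(p)=D(p')$ has invertible Jacobian in the reduction. By Hensel's lemma it has a unique lift, which is real by uniqueness.
\end{proof}

\begin{prop}\label{prop:tripod}
Let $v$ be a tripod. If $v$ is not inner, $\mathcal U_v$ supports no bitangent. If $v$ is inner, it supports exactly four, and the line of each meets $\mathcal U_v$ with total multiplicity four. They are all real if $q_0,q_1,q_2$ have the same sign, and otherwise none is real. In the first case they obey the criterion of Theorem~\ref{thm:total}.
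\end{prop}

\begin{proof}
\emph{Step 1: a coordinate on $\mathcal U_v$.} After a real rescaling, $C_v$ is the line $\sigma=x_0+x_1+x_2=0$. Its punctures are $p_0=(0,1,-1)$, $p_1=(-1,0,1)$, $p_2=(1,-1,0)$. Complete $\sigma$ to a basis by rational linear forms $\tau_0,\tau_1$ with all $\tau_0(p_i)\neq0$, and put $z=\tau_1/\tau_0$.

On the head half of type $1$ we have $y_0\approx-1$, $\alpha\approx1$ and $g\approx x$. Thus $z-r_1\approx cx$, where $|c|=1$ and $r_1=z(1:0:y_0)$. The other two edges behave in the same way, and $z$ reduces to a coordinate on $C_v$. Hence $z$ identifies $\mathcal U_v$ with the complement in $\PP^1$ of the \emph{holes}
\[
|z-r_i|\le\rho_i=|q_i|^{1/2},
\]
one for each bounded edge. The $r_i$ are real, with distinct residues $z(p_i)$.

On $\mathcal U_v$ the function $R=\sigma/\tau_0$ is analytic, apart from at most a simple pole at $\infty$. Its Mittag-Leffler decomposition \cite[Section 2.2]{FvdP} is a linear polynomial plus principal parts $\sum_{l\ge1}\omega_{il}(z-r_i)^{-l}$. The form $x_2/y_0-x_0-\alpha x_1$ reduces to $-\sigma$. On the curve it equals $x_0(g-\alpha x)$, and $g-\alpha x\approx\beta/x$ for $|x|$ slightly larger than $\rho_1$. In this range, $R$ minus a linear polynomial in $z$ is therefore $\approx-\beta x_0^2/(x_1\tau_0)$.

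Put $\Pi=\prod(z-r_i)$. Let $c_0\in\mathbb Q^*$ be defined by $x_0x_1x_2/\tau_0^3=c_0\prod(z-z(p_i))$ on $C_v$. Multiplying the last estimate by $x_0x_1x_2/\tau_0^3$, and using symmetry, we obtain
\begin{equation}\label{eq:omega}
A_i:=c_0\,\omega_{i1}\Pi'(r_i)\approx q_i/\tau_0(p_i)^4,\qquad|\omega_{il}|\le|\omega_{i1}|\rho_i^{\,l-1}.
\end{equation}

Every tangent line at a point of $\mathcal U_v$ reduces to $C_v$. So it has an equation $R=\lambda(z)$ with $\deg\lambda\le1$. By \eqref{eq:omega}, the dominant exponent of $R-\lambda$ near each hole is at least $-1$. Hence the line meets $\mathcal U_v$ at most $1+3$ times.

\emph{Step 2: the equations.} Represent a divisor $p+p'$ on $\mathcal U_v$ by a polynomial $Q(z)$ of degree at most two without zeros in the holes. It is a bitangent exactly when the section $R$ of $\mathcal O(1)$ agrees with a global section along $2p+2p'$. By Serre duality on $\PP^1$, this means that the residues of $hR\,dz/Q^2$ on the support of $p+p'$ sum to zero, for $h=1$ and $h=z$. Equivalently, the residues at the holes sum to zero.

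Expand $h\,Q(r_i)^2/Q^2=\sum_le_l(z-r_i)^l$. Since $Q$ has no zero in a slightly larger disc, $|e_l|\rho_i^l\le\theta^l$ for some $\theta<1$. By \eqref{eq:omega} the equations become
\begin{equation}\label{eq:res}
\sum_i\frac{\omega_{i1}}{Q(r_i)^2}\big(h(r_i)+\eta_{i,h}\big)=0\quad(h=1,z),\qquad|\eta_{i,h}|<1,
\end{equation}
where $\eta_{i,h}=\sum_{l\ge1}e_l\,\omega_{i,l+1}/\omega_{i1}$. The matrix of this system reduces to a Vandermonde matrix. With one or two holes its columns are independent, so there is no solution. With three holes its kernel reduces to the span of $(1/\Pi'(r_i))_i$. Hence every solution can be scaled so that
\[
Q(r_i)=\zeta_i\sqrt{A_i},\qquad\zeta_0=1,\quad\zeta_1\approx\pm1,\quad\zeta_2\approx\pm1 .
\]

Conversely, define $Q$ by these values, with arbitrary units $\zeta_1,\zeta_2$. Its coefficients have absolute value at most $\rho=\max\rho_i<1$, while $|Q(r_i)|=\rho_i$. So $Q$ has no zero in the holes, and we may take $\theta=\rho$. The $\eta_{i,h}$ are then analytic in $\zeta_1,\zeta_2$, of norm at most $\rho$. The system \eqref{eq:res} reduces to $\zeta_1^{-2}=\zeta_2^{-2}=1$. By Hensel's lemma it has exactly four solutions.

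\emph{Step 3: reality.} If the $q_i$ have different signs, some ratio $Q(r_i)^2/Q(r_j)^2$ is $\approx$ a negative element, so no solution is real. Otherwise we scale the $\sqrt{A_i}$ by a common factor to make them positive. Then all four solutions are real, by uniqueness. Three of them take both signs at the $r_i$, so they have real zeros.

For the fourth solution, consider the binary form $\tau_0^2Q$. After normalization, it reduces to a form with the values $1,\delta_1^2,\delta_2^2$ at $p_0,p_1,p_2$. Since $p_0+p_1+p_2=0$, its discriminant is
\[
(1-\delta_1-\delta_2)(1+\delta_1+\delta_2)(1-\delta_1+\delta_2)(1+\delta_1-\delta_2).
\]
As $0\le\delta_i\le1$, this is positive if $\delta_1+\delta_2<1$ and negative if $\delta_1+\delta_2>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
By Lemmas~\ref{lem:branch} and~\ref{lem:vertex} and Proposition~\ref{prop:tripod}, exactly $\sum\nu(v)$ real bitangents are supported in a single piece. Let $p+p'$ be a real bitangent with $p,p'$ in different pieces. Both points are real, since the pieces are invariant under conjugation. If its line had $\ell_i=0$, the two pieces would belong to collinear rays of type $i$, contrary to genericity. So $\pi(p)=\pi(p')$ is a point $P\in\RR^2$.

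Suppose that $P$ is a vertex $v$. By genericity, each of $p,p'$ lies in $\mathcal U_v$ or on the middle circle of an edge with head $v$. We may assume that $p$ lies on the middle circle of $e$. By \eqref{eq:tangent} and \eqref{eq:tail}, the reduced line passes through the puncture of $C_v$ corresponding to $e$, and is not tangent to $C_v$ there.
\begin{itemize}
\item If $v$ is not a tripod, Lemma~\ref{lem:vertex}(a) and \eqref{eq:intercept} exclude every position of $p'$.
\item If $v$ is a tripod, the reduced line differs from the line $C_v$. So $p'\notin\mathcal U_v$. The reduced line also contains no second puncture, so $p'$ lies on no other middle circle.
\end{itemize}

Hence $P$ is not a vertex, and the two pieces define a crossing $X$. Take one real circle from each branch, as in Lemma~\ref{lem:branch}. The equation $D(p)=D(p')$ reduces to a binomial system in $(\zeta,\zeta')$. Its exponent matrix is invertible over $\mathbb Q$, because the crossing is transverse. Its solutions are therefore simple and lift uniquely, compatibly with conjugation.

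The positive elements of the residue field form a uniquely divisible group. So the system has one real solution for each choice of signs of $\zeta,\zeta'$ that gives equal sheets, and no others. Thus $X$ accounts for exactly $\mu(X)$ real bitangents, and the formula follows.

Each real bitangent found consists of two points that are not flexes, or is a point of contact order exactly four. It therefore counts once in Pl\"ucker's formula. Non-real bitangents come in conjugate pairs and $B_d$ is even, so $b(C)$ is even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:total}]
Two conjugate points lie in the same piece. Lemmas~\ref{lem:branch} and~\ref{lem:vertex} and Proposition~\ref{prop:tripod} do not use genericity, so they give the first part.

A quartic has at most one inner tripod, and it has $N\in\{4,8,16,28\}$ real bitangents. So $N$ or $N-1$ of them are totally real. The signs in Example~\ref{ex:quartic}, with general edge lengths, realize each value $N$. Now keep the signs and take $a_m=s_mt^{m_0^2+m_1^2+m_2^2}$. The triangulation is the same, so the real topology is the same \cite{Viro}, and hence so is $N$. But now $q_0=q_1=q_2$, so $\delta_1+\delta_2=2$ and only $N-1$ bitangents are totally real.
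\end{proof}

\begin{rem}\label{rem:sym}
It is stated in \cite[Section 3]{Gei} that total reality persists for non-generic edge lengths whenever the triangulation admits generic ones. The examples above show that this fails for the honeycomb. Here is a direct check. The quartic $\sum t^{m_0^2+m_1^2+m_2^2}x^m$ is symmetric. On the line $x_0+x_1+x_2=0$ it therefore restricts to a multiple of $(x_0x_1+x_1x_2+x_0x_2)^2$, whose zeros are not real.
\end{rem}

\section{The numbers of real bitangents}\label{sec:values}

\begin{prop}\label{prop:honey}
If $\Gamma$ is a generic honeycomb, then $b(C)$ is a multiple of $4$ and $b(C)\ge2(d-2)(d-3)$. Equality holds when all coefficients are positive.
\end{prop}
\begin{proof}
Divisibility follows from Example~\ref{ex:conic}. The triangle $d\Delta_2$ contains $\binom{d-2}2$ translates of $4\Delta_2$. The terms of $f$ in one translate define a honeycomb quartic. Its inner tripod and its six crossings occur for $C$ with the same multiplicities, and these sum to at least $4$ by Zeuthen's theorem. The tripod determines the translate. So does each crossing, because its two triangles together touch all three sides of the translate. This proves the bound.

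If all coefficients are positive, every bounded edge is twisted. All sheets then lie on edges of $\Gamma$, so no crossing contributes. Each of the $\binom{d-2}2$ inner tripods contributes $4$.
\end{proof}

For the remaining constructions we use floor decompositions, as in \cite{BM}. Write $f=\sum_{n=0}^dc_n(x)y^{d-n}$ and call $c_n$ \emph{row $n$}. Prescribe its tropical roots $\xi_{n,1}<\dots<\xi_{n,n}$, with all $\xi_{n,i}$ distinct. Then multiply $c_n$ by $t^{Mn^2}$, with $M$ large.

The curve $\Gamma$ is now smooth. It consists of vertical edges and of \emph{floors} $F_0,\dots,F_{d-1}$, listed from top to bottom and far apart. The floor $F_n$ is the graph of $\Trop c_{n+1}-\Trop c_n$. Its slope starts at $0$, rises by one at each \emph{zero} $\xi_{n+1,i}$, and drops by one at each \emph{pole} $\xi_{n,i}$. The vertical edges of row $n$ go from the poles of $F_n$ up to the zeros of $F_{n-1}$. A floor is a \emph{staircase} if its zeros and poles alternate. Its zeros are then tripods and its poles are conic vertices.

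The non-vertical branches that start on $F_n$ form \emph{level $n$}. For large $M$, different levels do not meet, and a vertical ray of row $n$ meets only levels $\le n$.

\begin{lemma}\label{lem:switch}
Let $3\le k\le d-2$. Suppose that the zeros $\mathsf z$ and poles $\mathsf p$ of $F_k$ occur in the order $(\mathsf{zp})^{k-3}\,\mathsf{zzpppzz}$, and that all other floors are staircases. There are two generic curves of this kind, differing only in the position of $\xi_{k+1,k}$, whose counts differ by exactly $2$ for every choice of signs. The roots in rows $\le k$ can be prescribed.
\end{lemma}

\begin{proof}
Along the last seven vertices, the slopes of $F_k$ are $0,1,2,1,0,-1,0,1$. Let $v,w,w'$ be the last three zeros. So $v$ has a simple horizontal ray, and $ww'$ is a horizontal edge. Place $w$ at the height of $v$, and the other free roots in general position. Staircases have no forbidden alignments, and this is the only one on $F_k$. Moving $w$ slightly to the left or to the right gives two generic curves. In one the ray from $v$ passes just below $ww'$, and in the other just above. All other crossings keep their multiplicities.

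When the ray passes below, it crosses the simple diagonal ray from $w$. When it passes above, it crosses the edge of slope $-1$ instead. Both crossings have multiplicity $1$.

It remains to compare its crossings with the two vertical rays through $w$ and $w'$. Let $\tau$ be the value of $\chi_1$ on the ray from $v$. For one of the two vertical edges $e$, let $\chi$ be the value of $\chi_1$ on its sheets before the head. Below the head the multiplicity is $2$ if $\chi=\tau$, and $0$ otherwise. Above the head it is $2$ if $q_e>0$, and $0$ otherwise. So it changes exactly when $\chi\sign q_e=-\tau$.

Let $e$ be dual to $m=(i,j)$, $m'=(i+1,j)$, with $m^+=(i^+,j+1)$. Table~\ref{tab} and \eqref{eq:q} give
\[
\chi\sign q_e=-s_ms_{m^+}(-s_ms_{m'})^{i^+-i}.
\]
Both edges have $m^+=(k,j+1)$, with $i=k-1$ for $w$ and $i=k$ for $w'$. The two values are $s_{kj}s_{k,j+1}$ and $-s_{kj}s_{k,j+1}$. Hence exactly one of the two multiplicities changes.
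\end{proof}

\begin{rem}\label{rem:wall}
For every $d\ge5$, the count thus depends on the edge lengths and need not be divisible by $4$. Neither happens for quartics.

It also follows that genericity cannot be dropped from Theorem~\ref{thm:count}. Write the two curves as $\sum s_mt^{\lambda_m\pm\epsilon\lambda_m'}x^m$, with rational exponents and $\epsilon>0$ small. Consider the real polynomials $\sum s_mt^{\lambda_m}r^{\lambda'_m}x^m$ for $t,r\in\RR_{>0}$. Their number of real bitangents is a semialgebraic function of $(t,r)$. For small $t$ it is constant on the bands between finitely many Puiseux germs $r(t)$. A sufficiently small constant $r$ lies in the same band as $t^\epsilon$ for small $\epsilon$, and a sufficiently large one in the same band as $t^{-\epsilon}$. These two constants give curves over the real Puiseux series with the same tropicalization and the same signs, but different counts.
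\end{rem}

To \emph{reflect at row $n$} means to replace $c_l$ by $(-1)^{n-l}c_l$ for all $l<n$.

\begin{lemma}\label{lem:rows}
Let $\Gamma$ be generic and $h<d$. In the rows $n\le h+1$, let the coefficient of $x^i$ have sign $(-1)^{in}$. Order the roots $\xi_{n,i}$ of these rows by increasing $i$, and for equal $i$ by decreasing $n$. For $S\subseteq\{1,\dots,h\}$, let $C_S$ be obtained by reflecting at each row in $S$. Then
\[
b(C_S)=b(C_\emptyset)-\sum_{n\in S}W_n ,
\]
where $W_n$ depends only on $n$, and $W_{2k+1}=4(4k-1)(k^2+1)$ for $k\ge1$.
\end{lemma}

\begin{proof}
Reflecting at row $n$ acts on the rows $\le n$ as $y\mapsto-y$. It flips $\eps_2$ on the sheets of the levels $<n$, and on the vertical edges with tails on those floors. It changes the twist of the vertical edges of row $n$, and of no other edge. The sheets of a vertical ray after its head are invariant under flipping $\eps_2$. So the only terms of Theorem~\ref{thm:count} affected are the tripods of $F_{n-1}$ and the crossings of vertical rays of row $n$ with levels $<n$. These sets of terms are disjoint for different $n$, which proves additivity.

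The floors $F_0,\dots,F_h$ are staircases. In $C_\emptyset$, their bounded edges and the vertical edges between them are untwisted. The $i$-th pole $v_{n,i}$ of $F_n$ has $\chi_1=(-1)^i$, $\chi_2=(-1)^n$ and $\chi_0=(-1)^{n+i}$. Let $n=2k+1$. We compute $W_n/4$ from Example~\ref{ex:conic}.

\emph{Tripods.} The $n-2=2k-1$ inner tripods of $F_{n-1}$ cease to contribute.

\emph{Level $n-1$.} The horizontal ray of $v_{n-1,l}$ crosses the vertical edge of $v_{n,i}$ when $r=i-l\ge2$. There are $n-r$ such pairs. They contribute for even $r$ before the reflection, and for odd $r$ after it. The loss is $\sum_{r=2}^{n-1}(-1)^r(n-r)=k$. The diagonal rays give the same loss, with $r=l-i+1$.

\emph{Levels $j\le n-2$.} Each vertical ray of row $n$ crosses one ray from each of the $j$ poles of $F_j$. Of these $nj$ crossings, exactly $j$ lie on edges of $F_j$: the ray from $v_{n,l+1}$ crosses the horizontal edge at $v_{j,l}$. These $j$ crossings contribute only if $j\equiv n$ mod $2$, and all the others contribute. After the reflection none does. The loss is $n\binom{n-1}2-k(k-1)$.

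The total is $(2k-1)+2k+k(4k^2-1)-k(k-1)=(4k-1)(k^2+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:values}]
We use the following theorem of Graham \cite{Gra}. Suppose that $g\in\ZZ[k]$ has positive leading coefficient and that $g(1),g(2),\dots$ have greatest common divisor $1$. Then every integer beyond some $N_0$ is a sum of distinct terms of this sequence. This applies to $g(k)=(4k-1)(k^2+1)$, since $g(1)=6$ and $g(2)=35$.

\emph{Step 1: a family of curves.} Let $d$ be large and $h=\lceil Ad^{2/3}\rceil$, with a constant $A$ chosen below. Take the rows $\le h+1$ as in Lemma~\ref{lem:rows}, with $S=\{1,\dots,h\}$. Take $F_{h+2}$ as in Lemma~\ref{lem:switch}, and all other floors to be staircases. Make the rows $d-1$ and $d$ positive. We call the signs in the rows $h+2,\dots,d-2$ \emph{free}. We need three estimates.

First, changing one free sign changes $b$ by at most $c_1d^2$, with $c_1$ independent of $A$. Indeed, all edges have size at most $2$, so the change affects a bounded number of vertices and branches. Each branch has $O(d^2)$ crossings.

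Second, if all free signs are positive, then $b=O(d^2)$. In this case the floors below $F_{h+2}$ have only twisted bounded edges. The vertical edges are twisted outside the rows $h+1,h+2,h+3$. So only the levels $\le h+3$ contain contributing crossings. Each of these levels has $O(h)$ branches and meets sheets of only $O(h)$ vertical rays. The crossings therefore contribute $O(h^3)=O(d^2)$. The vertices also contribute $O(d^2)$.

Third, if the free signs are $(-1)^{in}$, then $b\ge B_d-O(d^3)$. Now the vertical edges in the rows $h+4,\dots,d-3$ are untwisted. So are the bounded edges of the staircases $F_j$ with $j\le d-3$. A vertical ray of row $n\ge j+2$ crosses $j$ rays of such a level, at most one of them before its head. Hence
\[
b\ \ge\ \sum_{n=h+4}^{d-3}\ \sum_{\substack{1\le j\le n-2\\ j\neq h+2}}4n(j-1)\ =\ \tfrac12d^4-O(d^3)-O(h^4)\ =\ B_d-O(d^3).
\]

\emph{Step 2: reaching a given number.} Let $N$ be even with $c_2d^2\le N\le B_d-c_2d^3$, where $c_2$ is a large constant. Pass from the second sign choice to the third, one sign at a time. At some stage
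\[
4N_0+2\le N-b\le4N_0+2+c_1d^2 .
\]
By Lemma~\ref{lem:switch}, for one of the two positions of the moving root, $(N-b)/4$ is an integer. It lies between $N_0$ and $c_1d^2$. So it is a sum of distinct values $g(k)$ with $k\le(c_1d^2)^{1/3}$. Choose $A$ so large that $2k+1\le h$ for all such $k$. Removing these rows $2k+1$ from $S$ gives $b=N$, by Lemma~\ref{lem:rows}. This works for all $d$ beyond some $d_0$.

\emph{Step 3: small values.} Let $d_0\le d'\le d$. Take a curve of degree $d'$ from Step 2, and append positive rows that form staircases, up to degree $d$. The rows $d'-1$ and $d'$ are positive. So all new bounded edges are twisted, as are those of $F_{d'-1}$, and no new crossing contributes. The new inner tripods contribute
\[
\sum_{n=d'-1}^{d-2}4(n-1)=2(d-2)(d-3)-2(d'-2)(d'-3).
\]
Hence, in degree $d$, the difference $b-2(d-2)(d-3)$ takes every even value in
\[
[\,c_2d'^2,\ B_{d'}-c_2d'^3\,]-2(d'-2)(d'-3).
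\]
If $d_0$ is large, these intervals overlap for consecutive $d'$. Their union gives the stated range. Enlarging $c$ makes the statement empty for $d<d_0$.

Finally, for large $M$ and roots in general position, each inner tripod has a unique shortest edge. So all real bitangents are totally real, by Theorem~\ref{thm:total}.
\end{proof}

\appendix
\section{A quintic with ten real bitangents}
\noindent
This example shows that the bound of Proposition~\ref{prop:honey}, which is $12$ for $d=5$, can fail for other triangulations. Take the triangulation of Lemma~\ref{lem:switch} with $d=5$ and $k=3$. Up to translation, let $F_3$ have the vertices
\[
(-1,-1),\ (0,0),\ (10,20),\ (11,21),\ (12,21),\ (14,19),\ (15,19).
\]
Let the negative coefficients be $a_{20},a_{30},a_{03},a_{13},a_{23},a_{14}$. By \eqref{eq:q}, the vertical edges of rows $3$ and $4$ are twisted, except the one at $x=11$. The only inner tripod is the head of that edge. Its other two edges are twisted, so it contributes $0$. All sizes are at most $2$, so no other vertex contributes.

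\emph{Level $4$.} There are three crossings, between the poles numbered $(1,3)$, $(2,4)$ and $(1,4)$. Only the last involves two untwisted edges. It contributes $4$.

\emph{Level $3$.} The simple rays and the two non-standard edges cross at $(5,10)$, $(9,18)$, $(11,20)$ and $(13,20)$, each time with multiplicity $1$. The horizontal ray from $(0,0)$ has $\chi_1=-s_{02}s_{21}=-1$. It crosses the vertical edges at $x=14$ and $x=15$. They have $\chi_1=s_{30}s_{31}=-1$ and $\chi_1=s_{40}s_{41}=1$, so the multiplicities are $2$ and $0$. Every other crossing lies after the head of a twisted edge.

\emph{Levels $\le2$.} The bounded edges of $F_2$ are twisted, and level $0$ is empty. So the only crossing with sheets on both branches is that of the vertical ray at $x=11$ with an edge of $F_1$. The values of $\chi_2$ are $s_{12}s_{22}=1$ and $s_{04}s_{14}=-1$, so it contributes $0$.

By Theorem~\ref{thm:count}, $b(C)=4+6=10$.

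\end{document}
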